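\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ex}{\mathsf E}
\newcommand{\Pb}{\mathsf P}

\begin{document}

\title{Averaging on all time-scales for stochastic reaction networks\\ without a priori bounds}
\author{Claude}
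\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Species numbers and rate constants in a mass-action network are scaled by powers of a large parameter. We prove that, on every time-scale, the network converges to the model obtained by averaging the faster variables one level at a time, provided the limiting fast subsystems have bounded moments and solvable Poisson equations in a common class of functions. No tightness or uniform integrability is assumed for the scaled processes, which may explode, and uniqueness of the limit is part of the conclusion. For a fast subnetwork of low-copy species, the hypothesis says exactly that a return time has all moments, uniformly over finitely many bounded displacements. This property is necessary and sufficient for averaging to remain valid, for all exponents, when slower reactions and one stable intermediate species are added. Exponential ergodicity is not sufficient.

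\medskip\noindent
{\bf MSC 2020 subject classifications:} 60J27, 60F17, 60J28, 92C45
\end{abstract}

\section{Introduction}

A stochastic reaction network with widely different rates is usually simplified by replacing its fast variables by their conditional equilibrium. \citet{BKPR06} derived such reductions as limits of scaled Markov chains, and \citet{KK13} developed the method for general networks. Their main results, Theorems 4.6 and 5.1, identify the limit on the second time-scale. (We use the numbering of the first arXiv version.) In addition to unique ergodicity of the limiting fast subsystem, these theorems assume that the occupation measures of the scaled processes converge, that the reaction rates are uniformly integrable with respect to these measures, and that the scaling commutes with a projection. Uniqueness for the limiting equation must be checked separately. The assumptions on the occupation measures are the serious ones, since they concern the full model that one hoped to avoid analyzing.

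Later general results retain assumptions of this type. \citet{KKP14} treat three time-scales, and note that more can be handled in the same way, under a moment bound for the scaled processes; see also \citet{PP15}. \citet{EP21} use perturbed test functions whose errors are required to be small in mean along the scaled processes. More is known in special situations. \citet{CDMR12} study gene networks with two time-scales. \citet{KSV25} need only assumptions on the fast process when the slow variable is a pure jump process. \citet{LR24} prove the necessary bounds, for any number of time-scales, in a class of networks whose complexes are multiples of single species.

In this paper all hypotheses concern the limiting subsystems. First, we choose linear coordinates in which every time-scale of the network is visible. No commutation or balance condition is needed for this step.

Second, we show that if the frozen subsystem at each fast level has bounded moments and a well-behaved Poisson equation, then the a priori bounds follow (Proposition \ref{confine}). The result is an averaging theorem for any network, any exponents and any number of levels, with a uniquely determined limit (Theorem \ref{main}). A level may be discrete, continuous or hybrid, and it need only be stable after the faster levels have been averaged. Bounds in expectation cannot hold in this generality, since the scaled chains may explode.

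Third, we determine the exact hypothesis for a fast subnetwork of low-copy species whose rates depend on abundant slow species (Theorem \ref{exact}). The number of reactions needed to reach a reference state must have all moments, even when the chain is displaced a bounded number of times by bounded amounts. If this holds, then averaging on the second time-scale is valid whatever the slower reactions are (Corollary \ref{second}). If it fails, then there are slower reactions, involving one intermediate species with linear and stable averaged dynamics, for which the averaged model is wrong.

Finally, we show by examples that neither exponential ergodicity nor finiteness of all moments of the undisturbed return times can replace this hypothesis.

Perturbed test functions go back to \citet{Kur73} and \citet{PSV77}, and the first-order corrector in Lemma \ref{corrector} iterates that of \citet{KKP14}. Expansions to all orders are classical for finite chains \citep{YZ98}. The new step is to apply such an expansion to \emph{bounded} functions supported far from the origin, which turns it into an estimate for exit probabilities. Necessity is proved only in the setting of Theorem \ref{exact}. For abundant fast species our condition is only shown to be sufficient, and for one particular network and scaling, averaging may hold without it.

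Section \ref{model} describes the model and Section \ref{scales} its time-scales. Section \ref{limit} derives the limit. Section \ref{check} gives criteria for the hypothesis and proves the converse, and Section \ref{examples} contains examples.

\subsection{Terminology}
A species is \emph{low-copy} if its number is not rescaled, and \emph{abundant} otherwise. A subsystem is \emph{frozen} when all slower variables are held fixed. We write $\N=\{0,1,\ldots\}$, $|\cdot|$ for the $\ell^1$ norm, and $(x)_\nu=\prod_ix_i(x_i-1)\cdots(x_i-\nu_i+1)$. Positive constants $c$ and $C$ may change from line to line and do not depend on $N$.

\section{Equations for the scaled network}\label{model}

There are $s$ species and finitely many reactions, of any order. Reaction $k$ has input vector $\nu_k\in\N^s$ and changes the state by $\zeta_k$. Given exponents $\alpha_i\geq0$ and $\beta_k\in\R$, the $N$th model solves
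\begin{equation}\label{chain}
X^N(t)=X^N(0)+\sum_kY_k\Big(\int_0^t\kappa_kN^{\beta_k}(X^N(t'))_{\nu_k}\,dt'\Big)\zeta_k
\end{equation}
up to its explosion time, where the $Y_k$ are independent unit Poisson processes and $X^N(0)$ is deterministic. Let $\Lambda_N=\mathrm{diag}(N^{-\alpha_i})$, so that $\Lambda_NX^N$ is the vector of normalized abundances, and let $\rho_k=\beta_k+\nu_k\cdot\alpha$. Number the species and reactions so that
\[
0=\alpha_1=\cdots=\alpha_d<\alpha_{d+1}\leq\cdots\leq\alpha_s,\qquad\rho_1\geq\rho_2\geq\cdots.
\]

\section{Determining the time-scales}\label{scales}

For $\theta\in\R^s$, let $\alpha(\theta)=\max\{\alpha_i:\theta_i\neq0\}$ and $\rho(\theta)=\max\{\rho_k:\theta\cdot\zeta_k\neq0\}$, where $\max\emptyset=-\infty$. Following \citet{KK13}, we regard $\alpha(\theta)-\rho(\theta)$ as the time-scale of $\theta\cdot X^N$, but we allow coefficients of both signs. The next lemma is the familiar fact that two flags have a common adapted basis.

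\begin{lemma}\label{basis}
There is a lower triangular matrix $\Theta$ with unit diagonal, with rows $\theta^1,\ldots,\theta^s$, such that every $\theta=\sum_ic_i\theta^i$ satisfies
\[
\alpha(\theta)=\max_{i:c_i\neq0}\alpha_i,\qquad\rho(\theta)=\max_{i:c_i\neq0}\rho(\theta^i).
\]
\end{lemma}

\begin{proof}
Treat the rows of the matrix $(\zeta_{ik})$ in order. While the first nonzero entry of the current row is in the same column as that of an earlier row, cancel it by subtracting a multiple of the earlier row. At the end, the nonzero rows begin in distinct columns, which gives the second identity. Triangularity gives the first.
\end{proof}

Put $\gamma_i=\alpha_i-\rho(\theta^i)$, and let $r_1<r_2<\cdots$ be the distinct finite values of the $\gamma_i$. They do not depend on the choice of $\Theta$, because the number of $i$ with $\alpha_i\leq a$ and $\rho(\theta^i)\leq b$ is the dimension of $\{\theta:\alpha(\theta)\leq a,\ \rho(\theta)\leq b\}$. The coordinates with $\gamma_i=r_j$ form \emph{level} $j$. With $\xi_k=\Theta\zeta_k$,
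\begin{equation}\label{key}
\xi_{ik}\neq0\quad\text{implies}\quad\rho_k\leq\alpha_i-\gamma_i.
\end{equation}

We work with $U^N=\Lambda_N\Theta X^N$. The entries of $\Lambda_N\Theta^{\pm1}\Lambda_N^{-1}$ are constants times nonpositive powers of $N$. Hence $U^N$ and $\Lambda_NX^N$ differ by a linear map with an invertible limit, and reaction $k$ has intensity $N^{\rho_k}\lambda_k^N(U^N)$, where $\lambda_k^N$ is a polynomial whose coefficients are finite combinations of nonpositive powers of $N$. Let $\lambda_k=\lim_N\lambda_k^N$.

Write $u=(y,z)$, where $y$ consists of the $d$ low-copy coordinates, and write $\Lambda_N\xi_k=(\xi_k^0,h_k^N)$. The generator of $U^N$ is
\[
\bB_Nf(y,z)=\sum_kN^{\rho_k}\lambda_k^N(y,z)\big(f(y+\xi_k^0,z+h_k^N)-f(y,z)\big).
\]
Fix a set $E=D\times O$, where $D$ is a set of possible values of $y$ that no reaction can leave, and $O\subset\R^{s-d}$ is open with $\lambda_k\geq0$ on $E$. For example, $O$ may be the set where all abundances are positive. Let $E_0=E$, and let $E_j=D_j\times O_j$ be the projection of $E$ on the coordinates with $\gamma_i>r_j$. Functions on $E_j$ are also regarded as functions on $E$. A \emph{fiber of level} $j$ is a fiber of the projection $E_{j-1}\to E_j$.

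Let $S_kf(y,z)=f(y+\xi_k^0,z)$ if $y+\xi_k^0\in D$, and $S_kf(y,z)=0$ otherwise. In the second case $\lambda_k^N(y,\cdot)\equiv0$. For a function $f$ on $E_{j-1}$ that is smooth in $z$, define
\begin{equation}\label{Aj}
\bA_jf=\sum_{k:\rho_k=-r_j}\lambda_k(S_kf-f)+\sum_{i>d}\ \sum_{k:\rho_k=\alpha_i-r_j}\lambda_k\xi_{ik}\partial_if.
\end{equation}
By \eqref{key}, the only coordinates of $E_{j-1}$ that $\bA_j$ moves are those of level $j$. Its coefficients may depend on all coordinates.

\section{Derivation of the averaged model}\label{limit}

\subsection{The averaging condition}

\begin{definition}\label{weights}
A \emph{weight class} is a collection $\cW$ of locally bounded functions $E\to[1,\infty)$, called weights, with the following properties.
\begin{itemize}
\item[\rm(W1)] The function $2+|u|$ is a weight, products of weights are weights, and any function lying between $1$ and a weight is a weight.
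\item[\rm(W2)] For each weight $W$ and each $n$ there is a weight $W'$ such that, if $(y,z)\in E$, $y'\in D$, $|y'-y|\leq n$ and $|h|\leq1/W'(y,z)$, then $z+h\in O$ and $W(y',z+h)\leq W'(y,z)$.
\end{itemize}
We write $W^+$ for a weight $W'$ as in {\rm(W2)} with $n=\max_k|\xi_k^0|$.
\end{definition}

For example, suppose that $u=(u',y'')$ and $E=E'\times\N^{d''}$. The functions $W\geq1$ bounded by $c(u')(1+|y''|)^q$, for some locally bounded $c$ and some $q$, form a weight class, which we call \emph{standard}. If $d''=0$, it imposes no growth restriction at all.

Let $|f|_n$ be the pointwise maximum of the absolute values of the $z$-derivatives of $f$ of orders $0,\ldots,n$. Let $\cA$ be the algebra of functions on $E$, smooth in $z$, for which every $|f|_n$ is bounded by a weight, and let $\cA_j$ consist of those that are functions on $E_j$. A function on $E_j$ that is bounded by a weight is bounded by a weight on $E_j$, namely the infimum over the other coordinates.

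A linear operator $L$ between these spaces is \emph{tempered} if for every $n$ there is an $n'$ such that, for every weight $W$, there is a weight $W'$ with
\begin{equation}\label{tempered}
|f|_{n'}\leq W\quad\Longrightarrow\quad|Lf|_n\leq W'.
\end{equation}
We write $L_N=O(N^{-a})$ if the operators $N^aL_N$ satisfy \eqref{tempered} with $n'$ and $W'$ independent of $N$. The operators $S_k$ and $\partial_i$ and multiplication by an element of $\cA$ are tempered, as are sums and compositions of tempered operators.

The following condition is recursive. Put $Q_0=I$. Once averaging operators $P_1,\ldots,P_{j-1}$ have been defined, put $Q_{j-1}=P_{j-1}\cdots P_1$ and $\bC_j=Q_{j-1}\bA_j$. Thus $\bC_j$ is \eqref{Aj} with $\lambda_k$ replaced by the smooth nonnegative function $Q_{j-1}\lambda_k$. It generates a piecewise deterministic Markov process on each fiber of level $j$, the \emph{frozen process} of that level. We denote its semigroup by $T_t$.

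\begin{condition}\label{cond}
Level $j$ is called \emph{tempered} if the following hold.
\begin{itemize}
\item[\rm a)] The frozen process neither explodes nor leaves $E_{j-1}$. For every weight $W$ there is a weight $W'$ such that $\sup_tT_t|f|\leq W'$ for all Borel functions $f$ on $E_{j-1}$ with $|f|\leq W$.
\item[\rm b)] The frozen process has a unique stationary distribution on each fiber, and integration with respect to it defines a tempered operator $P_j:\cA_{j-1}\to\cA_j$.
\item[\rm c)] There is a tempered operator $G_j$ on $\cA_{j-1}$ with $\bC_jG_jf=P_jf-f$.
\end{itemize}
\end{condition}

Replacing $G_j$ by $G_j-P_jG_j$, we always take $P_jG_j=0$. For $f\in\cA_{j-1}$, each term of $\bC_jf$ is bounded by a weight, so (a) justifies Dynkin's formula
\begin{equation}\label{dynkin}
T_tf-f=\int_0^tT_{t'}\bC_jf\,dt'.
\end{equation}
Condition \ref{cond} involves neither $N$ nor the sizes of the gaps between the time-scales.

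Fix $\gamma>r_1$, and let $m$ be the number of $j$ with $r_j<\gamma$. Let $U^{N,\gamma}(t)=U^N(N^\gamma t)$, let $V^N$ consist of its coordinates with $\gamma_i\geq\gamma$, and put $\bar\lambda_k=Q_m\lambda_k$. The averaged model is
\begin{equation}\label{lim}
\begin{aligned}
V_i(t)&=V_i(0)+\sum_{k:\rho_k=-\gamma}\xi_{ik}Y_k\Big(\int_0^t\bar\lambda_k(V(t'))dt'\Big),&&i\leq d,\\
V_i(t)&=V_i(0)+\sum_{k:\rho_k=\alpha_i-\gamma}\xi_{ik}\int_0^t\bar\lambda_k(V(t'))dt',&&i>d,
\end{aligned}
\end{equation}
with the same Poisson processes as in \eqref{chain}.

\begin{theorem}\label{main}
Suppose that levels $1,\ldots,m$ are tempered for some weight class on $E$ and that $U^N(0)$ converges to a point of $E$. Then \eqref{lim}, with $V(0)=\lim V^N(0)$, has a unique solution up to the time $\tau_\infty>0$ at which it leaves every compact subset of $E_m$. For each $T>0$, the following hold on the event $\{T<\tau_\infty\}$. The probability that $X^N$ explodes by time $N^\gamma T$ tends to zero, $V^N\to V$ in probability in the Skorohod topology on $[0,T]$, and for every $f\in\cA$, in particular for every polynomial,
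\begin{equation}\label{occ}
\sup_{t\leq T}\Big|\int_0^tf(U^{N,\gamma}(t'))dt'-\int_0^tQ_mf(V(t'))dt'\Big|\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

For the rest of this section we assume that levels $1,\ldots,m$ are tempered.

\subsection{Correctors}

A jump from a point near the boundary of $O$ may leave $E$, so we first replace $\bB_N$ by a Taylor approximation of some order $n\geq1$,
\[
\widehat\bB_Nf=\sum_kN^{\rho_k}\lambda_k^N\Big(\sum_{l=0}^n\frac1{l!}(h_k^N\cdot\nabla)^lS_kf-f\Big).
\]
Choose $\eta\in(0,1]$ so that the polynomials $N^\eta(\lambda_k^N-\lambda_k)$ have bounded coefficients and $\eta$ is at most each nonzero number among $\alpha_i$, $r_{j+1}-r_j$, $|r_j+\rho_k|$ and $|r_j+\rho_k-\alpha_i|$. Then $|h_k^N|\leq CN^{-\eta}$, and $\eta$ does not depend on $n$.

\begin{lemma}\label{corrector}
For $j\leq m$ there are operators $H_j$ and $J_j$ on $\cA$, depending on $N$, such that
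\[
\widehat\bB_NH_j=Q_j-I+J_j,\qquad J_j=O(N^{-\eta}),\qquad N^{-r_j}H_j=G_jQ_{j-1}+O(N^{-\eta}).
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{expand}
N^{r_j}\widehat\bB_N=\bA_j+O(N^{-\eta})\quad\text{on }\cA_{j-1}.
\end{equation}
A reaction with $r_j+\rho_k<0$ contributes $O(N^{-\eta})$, and one with $r_j+\rho_k=0$ contributes $\lambda_k(S_k-I)+O(N^{-\eta})$. If $r_j+\rho_k>0$, then by \eqref{key} the reaction changes no low-copy coordinate of $E_{j-1}$, so $S_k$ may be omitted. Its first-order terms are $N^{r_j+\rho_k-\alpha_i}\lambda_k^N\xi_{ik}\partial_i$ with $\gamma_i\geq r_j$. The exponents are nonpositive by \eqref{key}, and the terms with exponent zero give the second sum in \eqref{Aj}. Terms of higher order have an additional factor $O(N^{-\eta})$. This proves \eqref{expand}.

Put $H_0=J_0=0$, and with $g=G_jQ_{j-1}f$ define
\[
H_jf=N^{r_j}g+H_{j-1}(f+\bA_jg).
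\]
By \eqref{expand} and induction, $\widehat\bB_NH_jf$ equals, up to $O(N^{-\eta})$ applied to $f$,
\[
\bA_jg+(Q_{j-1}-I)(f+\bA_jg)=Q_{j-1}f+\bC_jg-f=Q_jf-f.
\]
The last assertion follows from $r_j-r_{j-1}\geq\eta$.
\end{proof}

\subsection{Confinement of the fast variables}

For compact $K\subset E_m$, let $\sigma_K^N$ be the first time at which the vector of coordinates of $U^N$ with $\gamma_i>r_m$ is outside $K$.

\begin{proposition}\label{confine}
Let $W$ be a weight, $\delta>0$ and $a\in\R$. With probability tending to one, uniformly for $U^N(0)$ in compact subsets of $E$, the process $U^N$ has finitely many jumps in $[0,N^a\wedge\sigma_K^N]$, and throughout this closed interval
\[
U^N(t)\in E\quad\text{and}\quad W(U^N(t))\leq N^\delta.
\]
\end{proposition}

\begin{proof}
We may assume $a\geq r_1$. Put $b=a-r_1+2$, choose an integer $M$ with $M\eta\geq b+1$, and take the Taylor order $n$ so that $(n+1)\eta\geq b+1+\rho_1+r_m$.

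\emph{Step 1: correctors of high order.} For $f\in\cA_{j-1}$, set
\[
f^\sharp=\sum_{l=0}^{M-1}J_j^lf,\qquad F=N^{-r_j}H_jf^\sharp,\qquad g=G_jf.
\]
Lemma \ref{corrector} gives
\begin{equation}\label{high}
F=g+O(N^{-\eta})f,\qquad N^{r_j}\widehat\bB_NF=Q_jf^\sharp-f+J_j^Mf.
\end{equation}
For each $j$, fix a smooth probability density in the abundant coordinates of $E_{j-1}$, supported in the open unit ball. For $R\geq1$, call $f$ an \emph{$R$-cutoff} if it is the convolution of an indicator function with this density rescaled to radius $1/R$. If there are no abundant coordinates, $f$ is just the indicator. Then $0\leq f\leq1$ and $|f|_l\leq C_lR^l$.

Apply \eqref{tempered}, with a constant weight, to $R^{-n_0}f$ for a sufficiently large fixed $n_0$, and use Condition \ref{cond}(a). We obtain a weight $W_0\geq W$ such that, for all $j\leq m$, all $N$ and $R$, and all $R$-cutoffs $f$ on $E_{j-1}$, each of
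\begin{equation}\label{list}
|F|_{n+1},\quad N^\eta|F-g|,\quad N^{M\eta}|J_j^Mf|,\quad\sup_tT_t|\bC_jf|,\quad\sup_tT_t|G_jg|,\quad|\lambda_k^N|
\end{equation}
is at most $R^{n_0}W_0$. It is essential that $n_0$ and $W_0$ are fixed before the cutoffs are chosen. Decrease $\delta$ so that $2m(n_0+1)\delta<\eta$, and put
\[
R=N^\delta,\qquad\Gamma=R^{n_0+1},\qquad\text{so that}\quad\Gamma^{2m}N^{-\eta}\to0.
\]

\emph{Step 2: choice of the cutoffs.} Fix an integer $p$ with $(p-1)\delta\geq b$, and let $W_1=W_0^+$. Given a weight $W_j$ on $E_{j-1}$, let $f_j$ be the $R$-cutoff of the open $(1/R)$-neighborhood, in the abundant coordinates, of $\{W_j>R\}$. Then $f_j=1$ on $\{W_j>R\}$. By (W2), $f_j$ and its derivatives vanish where $W_j^+\leq R/2$. Hence
\[
|R^pf_j|_l\leq C_l(2W_j^+)^{p+l},
\]
and the right side does not depend on $N$. By temperedness, there is a weight $W_{j+1}$ on $E_j$, independent of $N$, with
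\begin{equation}\label{small}
|Q_jf_j^\sharp|+P_jf_j\leq R^{-p}W_{j+1}.
\end{equation}
This defines $W_1,\ldots,W_{m+1}$. The right side of \eqref{small} is at most $N^{-b}$ where $W_{j+1}\leq R$. Let $F_j$ and $g_j$ correspond to $f_j$ as in Step 1. Then $R^pg_j$ is also bounded by a weight independent of $N$.

\emph{Step 3: an upper bound.} Let $\mathcal G=\{u\in E:W_j(u)\leq R,\ 1\leq j\leq m\}$, and let $\tau$ be the minimum of $N^a$, $\sigma_K^N$ and the exit time from $\mathcal G$. Take $N$ large, so that $U^N(0)\in\mathcal G$ and $|h_k^N|\leq1/R$. The rates are bounded on $\mathcal G$, so there are finitely many jumps in $[0,\tau]$. By (W2), a jump from $(y,z)\in\mathcal G$ ends in $E$, and $W_0\leq R$ on the segment from $(y+\xi_k^0,z)$ to its endpoint. The quantities in \eqref{list} are therefore at most $\Gamma$ at all these points, including $U^N(\tau)$. The projection of $U^N(t)$, $t\leq\tau$, stays in a fixed compact subset of $E_m$, so $W_{m+1}(U^N(t))\leq R$ as well.

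By \eqref{high}, \eqref{small}, $f_j\geq0$ and Taylor's theorem, for $t<\tau$,
\[
\bB_NF_j(U^N(t))\leq N^{-r_j}\big(N^{-b}+N^{-M\eta}\Gamma\big)+CN^{\rho_1-(n+1)\eta}\Gamma^2\leq CN^{-r_j-b}.
\]
Since $a-r_j-b\leq-2$ and $|g_j(U^N(0))|\leq CR^{-p}$, Dynkin's formula gives
\begin{equation}\label{upper}
\Ex F_j(U^N(\tau))\leq C\Gamma N^{-\eta}.
\end{equation}

\emph{Step 4: a lower bound.} Consider a point $u$ with $W_0(u)\leq R$ and $W_{j+1}(u)\leq R$. By \eqref{dynkin} and $P_jg_j=0$,
\[
g_j=\int_0^tT_{t'}f_j\,dt'-tP_jf_j+T_tg_j,\qquad\int_1^{N+1}T_tg_j\,dt=T_1G_jg_j-T_{N+1}G_jg_j.
\]
Average the first identity over $t\in[1,N+1]$. Since $P_jf_j(u)\leq N^{-2}$, we get
\[
g_j(u)\geq\int_0^1T_tf_j(u)\,dt-\frac{4\Gamma}N.
\]
The integral is nonnegative. If $W_j(u)>R$, then $f_j(u)=1$, so $T_tf_j(u)\geq1-t\Gamma$ by \eqref{dynkin}, and the integral is at least $1/(2\Gamma)$. Thus
\[
F_j(u)\geq\frac1{2\Gamma}{\bf1}_{\{W_j(u)>R\}}-5\Gamma N^{-\eta}.
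\]

Let $q_j=\Pb\{W_j(U^N(\tau))>R\}$, so that $q_{m+1}=0$. Use the last inequality when $W_{j+1}(U^N(\tau))\leq R$, and $F_j\geq-\Gamma$ otherwise. With \eqref{upper}, this gives
\[
\frac{q_j-q_{j+1}}{2\Gamma}-\Gamma q_{j+1}\leq C\Gamma N^{-\eta}.
\]
Hence $q_j\leq C\Gamma^2(N^{-\eta}+q_{j+1})$, and $\sum_jq_j\leq C\Gamma^{2m}N^{-\eta}\to0$. Outside an event of this probability, $\tau=N^a\wedge\sigma_K^N$ and $W\leq W_1\leq R$ on $[0,\tau]$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{ave}
For $f\in\cA$ and $T>0$, uniformly for $U^N(0)$ in compact subsets of $E$,
\[
\sup_{t\leq T\wedge N^{-\gamma}\sigma_K^N}\Big|\int_0^t(f-Q_mf)(U^{N,\gamma}(t'))dt'\Big|\to0\quad\text{in probability.}
\]
The same holds with $\lambda_k^N-\bar\lambda_k$ in place of $f-Q_mf$.
\end{lemma}

\begin{proof}
Let $h=N^{-\gamma}H_mf$, with the Taylor order used above, and take $0<2\delta<\min(\eta,\gamma-r_m)$. By Lemma \ref{corrector}, (W2) and Taylor's theorem, there is a weight $W$ such that for large $N$, on $\{W\leq N^\delta\}$,
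\[
|N^\gamma\bB_Nh+f-Q_mf|\leq N^{\delta-\eta},\qquad|\lambda_k^N-\lambda_k|\leq N^{\delta-\eta},\qquad|f-Q_mf|\leq N^\delta,
\]
and $|h|\leq N^{r_m-\gamma+\delta}$ on this set and after one jump from it. Stop $U^{N,\gamma}$ at the minimum $\tau$ of $T\wedge N^{-\gamma}\sigma_K^N$ and the exit time from this set. The Dynkin martingale of $h$ has second moment
\[
\Ex\Big[h^2(U^{N,\gamma}(\tau))-h^2(U^N(0))-2\int_0^\tau(hN^\gamma\bB_Nh)(U^{N,\gamma}(t))dt\Big]\leq CN^{r_m-\gamma+2\delta}\to0.
\]
Doob's inequality gives the assertions up to time $\tau$. By Proposition \ref{confine}, $\tau=T\wedge N^{-\gamma}\sigma_K^N$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $\bar\lambda_k$ are smooth, so \eqref{lim} is solved uniquely from one jump to the next. Since compact sets exhaust $E_m$, it is enough to work on the event that $T<\tau_\infty$ and the closure of $V([0,T])$ lies in the interior of a fixed compact set $K$.

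Let $I_k^N(t)=\int_0^t\lambda_k^N(U^{N,\gamma}(t'))dt'$. Then
\[
V_i^N(t)=V_i^N(0)+\sum_k\xi_{ik}N^{-\alpha_i}Y_k\big(N^{\gamma+\rho_k}I_k^N(t)\big),
\]
and $\gamma+\rho_k\leq\alpha_i$ in every nonzero term, by \eqref{key}. Every subsequence has a further subsequence along which, almost surely, there is eventually no explosion up to time $T\wedge N^{-\gamma}\sigma_K^N$, and
\[
I_k^N(t)=\int_0^t\bar\lambda_k(V^N(t'))dt'+o(1)
\]
uniformly up to that time. By the law of large numbers for the $Y_k$, the abundant coordinates of $V^N$ then satisfy the second equation in \eqref{lim} with an error $o(1)$. Reactions with $\rho_k<-\gamma$ do not occur in this interval when $N$ is large.

Almost surely, the processes $Y_k(\int_0^t\bar\lambda_k(V)dt')$, $\rho_k=-\gamma$, have finitely many jumps in $[0,T]$, no two simultaneous and none at $T$, and the rate of each jump is positive just before it occurs. Suppose that the first $l\geq0$ of these reactions occur in the same order for $V^N$ and $V$, at converging times, and that the abundant coordinates converge uniformly until then. Until the next such reaction, Gronwall's inequality shows that the abundant coordinates of $V^N$ and the $I_k^N$ stay within $o(1)$ of the solution of the limiting differential equations, continued slightly beyond the next jump time of $V$. At that time, one of the limiting integrals crosses the next jump point of its Poisson process with positive derivative, while the others are strictly below theirs. Hence the next reaction for $V^N$ is the same, and its time converges. The same argument excludes further reactions after the last one before $T$.

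By induction, $V^N$ stays in $K$ on $[0,T]$ and converges to $V$ in the Skorohod topology. Now \eqref{occ} follows from Lemma \ref{ave} and the continuity of $Q_mf$.
\end{proof}

\section{Checking the averaging condition}\label{check}

\subsection{Sufficient conditions}

In the next two lemmas, levels $1,\ldots,j-1$ are assumed to be tempered. The first shows that for a discrete level, no smoothness has to be checked.

\begin{lemma}\label{discrete}
Suppose that level $j$ has only low-copy coordinates. Suppose that each fiber contains a state $(o(y),z)$, with $o(y)$ independent of $z$, which the frozen chain $\Phi$ reaches almost surely after finitely many jumps from every state $(y,z)$ of the fiber. Let $\tau_o$ be the hitting time and
\[
\mathsf Gf(u)=\Ex_u\int_0^{\tau_o}f(\Phi(t))dt.
\]
Assume that for every weight $W$ on $E_{j-1}$, the functions $\mathsf GW$ and $W(o(y),z)$, and the translates of $W$ by the jumps of $\bC_j$ (zero where undefined), are bounded by weights. Then level $j$ is tempered.
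\end{lemma}

\begin{proof}
Let $F\subset D_{j-1}$ be a finite set containing none of the states $o(y)$. Let $\bC_F$ be the matrix of $\bC_j$ restricted to $F$, and let $\mathsf G_F=(-\bC_F)^{-1}$. This is the Green matrix of the chain killed on leaving $F$. It is smooth in $z$, and
\[
0\leq\mathsf G_F\leq\mathsf G,\qquad\partial_i\mathsf G_F=\mathsf G_F(\partial_i\bC_F)\mathsf G_F.
\]
Thus a derivative of $\mathsf G_Ff$ of order $l$ is a finite sum of products of factors $\mathsf G_F$ and derivatives of $\bC_F$, applied to derivatives of $f$ of order at most $l$, all evaluated at the same $z$. The rates belong to $\cA_{j-1}$. Therefore $|f|_l\leq W$ implies $|\mathsf G_Ff|_l\leq W'$ for a weight $W'$ independent of $f$ and $F$. As $F$ increases, $\mathsf G_Ff\to\mathsf Gf$ pointwise. Since weights are locally bounded, the Arzel\`a--Ascoli theorem shows that $\mathsf Gf$ is smooth and satisfies the same bounds. So $\mathsf G$ is tempered.

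The chain does not explode, since each return to $o(y)$ takes finitely many jumps. The cycle formula
\[
\Pi f(y,z)=(f+\bC_j\mathsf Gf)(o(y),z)
\]
gives the stationary measure with mass one at $o(y)$. The operator $\Pi$ is tempered and $\Pi1\geq1$, so $P_jf=\Pi f/\Pi1$ is tempered. The function $g=\mathsf G(f-P_jf)$ satisfies $\bC_jg=P_jf-f$ away from $o(y)$, and also at $o(y)$ because $\Pi(f-P_jf)=0$. This proves (b) and (c).

For (a), let $\bC_j^+$ be the off-diagonal part of $\bC_j$. Before $\tau_o$, bound $W(\Phi(t))$ by the sum of $W$ over the successive states visited. After $\tau_o$, use $T_tW(o(y),z)\leq\Pi W$, which follows from stationarity. This gives $T_tW\leq W+\mathsf G\bC_j^+W+\Pi W$.
\end{proof}

\begin{remark}\label{linear}
\rm The bound $\mathsf GW\leq W'$ follows from a Lyapunov inequality $\bC_jW'\leq-W$ away from the reference states. As an example, consider a linear birth and death process with immigration whose death rate exceeds its birth rate. For $q\geq1$, the drift of $(1+x)^q$ is at most $-c(1+x)^q$ outside a finite set, and the expected time spent in that set before hitting $0$ is bounded. Hence $\mathsf G(1+x)^q\leq C(1+x)^q$, locally uniformly in the rates.
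\end{remark}

The second lemma covers finite chains, the levels of Tikhonov's theorem, and hybrids of the two.

\begin{lemma}\label{ode}
Let the weight class be standard, and suppose that level $j$ contains no coordinate of $y''$ and that the coefficients of $\bC_j$ do not depend on $y''$. Suppose that on each fiber:
\begin{itemize}
\item[\rm a)] the low-copy coordinates take finitely many values and do not enter the differential equation for the abundant coordinates;
\item[\rm b)] this equation has a linearly stable equilibrium, to which all its solutions converge without leaving the fiber;
\item[\rm c)] at this equilibrium, the low-copy chain has exactly one closed class.
\end{itemize}
Then level $j$ is tempered.
\end{lemma}

\begin{proof}
The abundant coordinates $z(t)$ and the law $p(t)$ of the low-copy coordinates together solve a smooth differential equation on $\{\sum_yp_y=1\}$, with the slower coordinates as parameters. Its linearization at the equilibrium $(z^*,p^*)$ is block triangular and stable, and the equilibrium attracts every solution. By the implicit function theorem, $(z^*,p^*)$ is smooth in the parameters. For initial values and parameters in a compact set, the solutions stay in a compact set, and $e(t)=(z(t)-z^*,p(t)-p^*)$ decays at a uniform exponential rate. So does each derivative of $e(t)$ with respect to initial values and parameters: by induction, it solves a linear equation whose matrix converges to a stable one and whose forcing term decays exponentially.

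Since $T_tf=\sum_yp_y(t)f(y,z(t))$, Condition \ref{cond}(a) holds, and (b) holds with $P_jf=\sum_yp_y^*f(y,z^*)$. If $|f|_{l+1}\leq c(u')(1+|y''|)^q$, then $|T_tf-P_jf|_l\leq Ce^{-ct}(1+|y''|)^q$, locally uniformly in $u'$. So $G_jf=\int_0^\infty(T_tf-P_jf)dt$ satisfies Condition \ref{cond}(c).
\end{proof}

\subsection{A necessary and sufficient condition}

Suppose that level 1 has only low-copy coordinates and that all abundances are positive on $O$. After a linear change of variables, we may take $y\in\N^d$ to be the species numbers and $z$ the normalized abundances. Call the reactions that move $y$ in $\bC_1$ \emph{fast}. Their frozen rates are $\kappa_k(z)(y)_{\nu_k^0}$, where $\nu_k^0$ is the low-copy part of $\nu_k$ and $\kappa_k(z)$ is a positive monomial. Let $\mathcal S$ be the span of their low-copy reaction vectors. We consider one fiber $D=\N^d\cap(o+\mathcal S)$, with a reference state $o\in D$.

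A \emph{schedule of order $n$} consists of at most $n$ deterministic step numbers, each with a nonzero integer vector $\zeta\in\mathcal S$, $|\zeta|\leq n$. The disturbed chain $\Phi_0,\Phi_1,\ldots$ moves by $\zeta$ at a scheduled step if the result is in $D$. At all other steps it moves as the jump chain of the frozen process. Let $\vartheta=\inf\{i\geq0:\Phi_i=o\}$.

\begin{definition}\label{robust}
The fast subnetwork is \emph{robustly recurrent} on $D$ if, for every $y\in D$, every $n$ and every compact $K\subset O$,
\[
\sup\Ex_y^z[\vartheta^n]<\infty,
\]
where the supremum is over $z\in K$ and all schedules of order $n$.
\end{definition}

\begin{remark}
\rm It is sufficient that each moment of $\vartheta$ for the undisturbed chain be bounded by a polynomial in $y$, locally uniformly in $z$. Indeed, let $\vartheta'$ be the hitting time with the last displacement omitted. If that displacement takes place before $o$ is reached, it does so by step $\vartheta'$ and leads to a state of size at most $C(1+\vartheta')$. The claim follows by induction on the number of displacements.
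\end{remark}

Necessity will be tested on a small family of networks. Let $\bar\nu\geq1$ bound $|\nu_k^0|$ for the fast reactions, and put $b(y)=\sum_{|\nu|\leq\bar\nu}(y)_\nu$. Given an integer $n\geq1$ and numbers $\mu>0$ and $\gamma>1$, let $\varepsilon=N^{-1/(2n+2)}$. The \emph{test network} contains the fast reactions, with $\rho_k=0$ and with the abundant species acting only as catalysts, scaled with $\alpha_i=1$. It has two new low-copy species, an intermediate $S_{\rm a}$ and a product $S_{\rm p}$, and the following slower reactions.
\begin{center}
\begin{tabular}{lll}
Reaction&Rate constant&\\ \hline
$\zeta^-\to\zeta^+$&$N^{-1}$&$\zeta\in\mathbb Z^d\cap\mathcal S,\ 0<|\zeta|\leq n$\\
$\emptyset\to S_{\rm a}$&$\varepsilon$&\\
$S_{\rm a}\to\emptyset$&$\varepsilon\mu$&\\
$\nu+S_{\rm a}\to\nu+2S_{\rm a}$&$\varepsilon$&$\nu\in\N^d,\ |\nu|\leq\bar\nu$\\
$S_{\rm a}\to S_{\rm a}+S_{\rm p}$&$N^{-\gamma}$&
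\end{tabular}
\end{center}
Here $\zeta^\pm$ are the positive and negative parts of $\zeta$, and vectors stand for complexes. The initial low-copy numbers are fixed, with no product present. The initial abundances converge to a point $z\in O$ with $\pi_z(b)<\mu$, where $\pi_z$ is the stationary distribution of the frozen chain. After averaging, $S_{\rm a}$ is a subcritical linear birth and death process with immigration. On the time-scale $\gamma$, the averaged model for $S_{\rm p}$ is therefore a Poisson process with rate $1/(\mu-\pi_z(b))$.

\begin{theorem}\label{exact}
Suppose that for each $z\in O$ the frozen chain on $D$ is nonexplosive, reaches $o$ almost surely from every state, and has a stationary distribution $\pi_z$ with all moments. Then the following are equivalent.
\begin{itemize}
\item[\rm a)] The fast subnetwork is robustly recurrent on $D$.
\item[\rm b)] Level 1 is tempered for some weight class on $D\times O$.
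\item[\rm c)] Averaging is valid in every test network. That is, the probability of explosion by time $N^\gamma T$ tends to zero for each $T$, the product $X_{\rm p}^N(N^\gamma\,\cdot)$ converges in distribution to the averaged Poisson process, and the fraction of $[0,N^\gamma]$ spent at $o$ converges in probability to $\pi_z(o)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{(a) implies (b).} This part uses only (a). Call a bound \emph{uniform} if, for each fixed starting state, order $n$ and compact $K\subset O$, it holds for all $z\in K$ and all schedules of order $n$. Let $\cW$ consist of the functions $W\geq1$ such that $W(o,\cdot)$ is locally bounded and, for every $p$,
\begin{equation}\label{class}
\sup_i\Ex^z[W(\Phi_i,z)^p;\,i<\vartheta]\quad\text{is uniformly bounded.}
\end{equation}
Taking $i=0$ shows that such a $W$ is locally bounded. By the Cauchy--Schwarz inequality,
\[
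\sum_i\Ex^z[W(\Phi_i,z)^p;\,i<\vartheta]\leq C\sum_i\Pb^z\{\vartheta>i\}^{1/2},
\]
which is uniformly bounded. So $\Sigma_W=\sum_{i\leq\vartheta}W(\Phi_i,z)$ has uniformly bounded moments of all orders. Property (W1) follows from H\"older's inequality and $|\Phi_i|\leq C(1+i)$.

For (W2), first note that $\widetilde W(y,z)=\max\{W(y',z):y'\in D,\ |y'-y|\leq n\}$ belongs to $\cW$. Indeed, to bound the moments of $W(\Phi_i+\zeta,z)$, keep the given schedule up to step $i$ and schedule $\zeta$ at step $i+1$. Now let $W'(y,z)$ be the least positive integer $R$ such that $z+h\in O$ and $\widetilde W(y,z+h)\leq R$ for all $|h|\leq1/R$. This function is locally bounded, and we must check \eqref{class} for it. Let $z\in K$ and let $R$ be a large integer. If $i\geq R$, then $\Pb^z\{i<\vartheta\}\leq C_pR^{-p}$ for every $p$. If $i<R$, then $\Phi_i$ takes at most $CR^d$ values. For each value $y'$ with $W'(y',z)>R$, choose $|h|\leq1/R$ with $\widetilde W(y',z+h)>R$. The transition probabilities at $z$ and at $z+h$ differ by a factor of at most $1+C/R$, so
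\[
\Pb^z\{\Phi_i=y',\ i<\vartheta\}\leq e^C\,\Pb^{z+h}\{\Phi_i=y',\ i<\vartheta\}\leq C_pR^{-p}.
\]
In both cases, $\Pb^z\{W'(\Phi_i,z)>R,\ i<\vartheta\}\leq C_pR^{d-p}$. Hence $W'\in\cW$, and $\cW$ is a weight class.

Let $W^*(y,z)=\Ex_y^z\Sigma_W$ for the undisturbed chain. Given a schedule and $i$, delete the displacements after step $i$. On $\{i<\vartheta\}$ we then have $W^*(\Phi_i,z)\leq\Ex^z[\Sigma_W\mid\Phi_0,\ldots,\Phi_i]$, so $W^*\in\cW$ by Jensen's inequality. Away from $o$, the total rate is at least $\min_k\kappa_k(z)$. Therefore $\mathsf GW\leq W^*/\min_k\kappa_k(z)$ and $W(o,z)\leq W^*(y,z)$. Locally bounded functions of $z$ are bounded by weights, so Lemma \ref{discrete} applies.

\emph{(b) implies (c).} The test network has time-scales $0<1/(2n+2)<\gamma$. Replace $O$ by its open subset $O'=\{z:\pi_z(b)<\mu\}$. Take as weights the functions at least $1$ that are bounded by $c(z,x_{\rm p})W(y,z)(1+x_{\rm a})^q$, with $W$ in the given class and $c$ locally bounded on $O'\times\N$.

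A solution $g\in\cA$ of $\bC_1g=0$, $P_1g=0$ vanishes, because \eqref{dynkin} gives $tg=G_1g-T_tG_1g$ for all $t$. It follows that $G_1$, like $P_1$, commutes with multiplication by smooth compactly supported functions of $z$. We may therefore apply these operators locally in $z$, and separately for each $(x_{\rm a},x_{\rm p})$. This shows that level 1 is tempered for the new class. Level 2 is tempered by Lemma \ref{discrete} and Remark \ref{linear}, and Theorem \ref{main} gives (c).

\emph{(c) implies (a).} Suppose that (a) fails. Then there are $y\neq o$, $n\geq|y-o|$, a compact set $K$, and infinitely many integers $\ell$, each with a point $z_\ell\in K$ and a schedule of order $n$, such that
\begin{equation}\label{bad}
\Pb_y^{z_\ell}\{\vartheta>\ell\}\geq\ell^{-n-1}.
\end{equation}
We may assume that $z_\ell\to z$. Fix $\mu>\pi_z(b)$, and consider the test network along $N=\ell^{n+1}$, so that $\varepsilon=\ell^{-1/2}$. Take the initial abundant numbers to be $\lfloor Nz_\ell\rfloor$ along this sequence and $\lfloor Nz\rfloor$ for other $N$. The constants below do not depend on $\gamma$, which is chosen last. We show that one long excursion occurs with polynomially small probability and produces exponentially many molecules of $S_{\rm a}$.

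Let $F=\{y'\in D:b(y')\leq2\mu\}$, a finite set. From each state of $F$, the undisturbed chain reaches $o$ in a bounded number of steps with probability bounded below on $K$. At most $n$ disjoint attempts of this kind meet a scheduled step. Hence the number of visits to $F$ before $\vartheta$ has a geometric tail, uniformly in $z\in K$ and the schedule. By \eqref{bad}, the paths of length $\ell$ that avoid $o$ and visit $F$ at most $\ell^{1/4}$ times have probability at least $\ell^{-n-1}/2$ for large $\ell$. Call them \emph{long paths}.

In the test network, the original low-copy species form an autonomous chain $\Phi^N$. Along a long path, its size is at most $C\ell$, so the reactions $\zeta^-\to\zeta^+$ have total rate at most $C\ell^n/N=C/\ell$. The fast rates agree with the frozen rates at $z_\ell$ up to a factor $1+O(1/N)$, and their sum lies between $c$ and $Cb$. Thus each ordinary step has at least $1-C/\ell$ times its frozen probability, and each displacement has probability at least $cN^{-1}\ell^{-\bar\nu}$. Started at $y$, the chain $\Phi^N$ therefore follows a long path with probability at least $N^{-C}$. Given the path, the holding times are independent exponential variables with rates between $c$ and $Cb$. Let $\sigma$ be the time of the $\ell$th jump. With conditional probability tending to one,
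\[
\sigma\leq C\ell,\qquad\int_0^\sigma{\bf1}_F(\Phi^N(t))dt\leq\ell^{1/2},\qquad\int_0^\sigma b(\Phi^N(t))dt\geq c\ell.
\]
Since $b-\mu\geq b/2-\mu{\bf1}_F$, the function $\Psi(t)=\varepsilon\int_0^t(b(\Phi^N)-\mu)dt'$ then satisfies $\Psi\geq-\mu$ on $[0,\sigma]$ and $\Psi(\sigma)\geq c\sqrt\ell$.

Given $\Phi^N$, the descendants of one molecule of $S_{\rm a}$ form a linear birth and death process with rates $\varepsilon b(\Phi^N(t))$ and $\varepsilon\mu$. By \citet{Ken48}, their number at time $\sigma$ has mean $e^{\Psi(\sigma)}$, is positive with probability
\[
\Big(1+\varepsilon\mu\int_0^\sigma e^{-\Psi(t)}dt\Big)^{-1}\geq c/\ell,
\]
and is geometric when conditioned to be positive. It is therefore at least $\frac12e^{c\sqrt\ell}$ with probability at least $c/\ell$. Each of these molecules survives another unit of time with probability at least $e^{-\mu}$ and produces $S_{\rm p}$ at rate $N^{-\gamma}$. For any fixed $\gamma$ and all large $\ell$, they produce at least $N$ molecules in that time with probability at least $1/2$, unless the process explodes first.

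From any state with $\Phi^N=o$, the chain $\Phi^N$ jumps to $y$ within one time unit, with a molecule of $S_{\rm a}$ present, with probability at least $c\varepsilon/N$. We conclude that there is a constant $C_*$, independent of $\gamma$, with the following property for large $\ell$. From any state with $\Phi^N=o$, with probability at least $N^{-C_*}$, the process either explodes or produces $N$ molecules of $S_{\rm p}$ within time $N$.

Take $\gamma=C_*+2$. Start a trial when $\Phi^N$ first visits $o$, and each further trial at the first time at $o$ that is at least $N$ later than the previous start. We have $\pi_z(o)>0$. If (c) holds, then with probability tending to one there is no explosion by time $2N^\gamma$, and at least $\frac12\pi_z(o)N^{\gamma-1}$ trials start before time $N^\gamma$. By the strong Markov property, the probability that so many trials start and all fail is at most $\exp(-\frac12\pi_z(o)N)$. Hence $X_{\rm p}^N(2N^\gamma)\geq N$ with probability tending to one along the sequence, contradicting (c).
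\end{proof}

On the second time-scale, the setting of \citet{KK13}, sufficiency holds for completely arbitrary slower reactions.

\begin{corollary}\label{second}
Suppose that level 1 has only low-copy coordinates, that the abundances are positive on $O$, and that the fast subnetwork is robustly recurrent on every fiber. Suppose that $U^N(0)$ converges to a point of $E$. Then the conclusions of Theorem \ref{main} hold for $r_1<\gamma\leq r_2$, with $f$ any polynomial, whatever the other reactions and exponents may be.
\end{corollary}

\begin{proof}
A reaction that moves $y$ to another fiber changes a slow low-copy coordinate, so it has $\rho_k\leq-\gamma$. Until the first such reaction, $U^N$ agrees with the process in which these reactions have rate constant zero. Proposition \ref{confine} and Lemma \ref{ave} apply to that process, by the first part of the preceding proof. In particular, their conclusions hold for $U^N$ and all polynomials up to the first change of fiber, and the $\bar\lambda_k$ are smooth.

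Up to that time and $T\wedge N^{-\gamma}\sigma_K^N$, the compensator of the number of changes of fiber from states with $|y|>L$ is at most $L^{-1}\sum_k\int(|y|\lambda_k^N)(U^{N,\gamma}(t))dt$, and these integrals are stochastically bounded. By Lenglart's inequality, the state after the first change is tight. The strong Markov property and the uniformity in the initial state extend both conclusions to the $l$th change of fiber, for every $l$. The proof of Theorem \ref{main} uses no more than this.
\end{proof}

\section{Examples}\label{examples}

\subsection{A cascade that is stable only after averaging}
Take low-copy species $S_1,\ldots,S_m$ and any $r_1<\cdots<r_m<\gamma$. Consider the reactions
\[
\emptyset\to S_j,\qquad S_{j-1}+S_j\to S_{j-1}+2S_j,\qquad S_j\to\emptyset,
\]
with rate constants $N^{-r_j}$, $N^{-r_j}$ and $2N^{-r_j}$, where $S_0$ is omitted. Species $S_j$ is supercritical whenever $X_{j-1}\geq3$. By induction, however, the frozen process of every level has birth rate $1+x$ and death rate $2x$, and so has a geometric stationary distribution with mean one. By Lemma \ref{discrete} and Remark \ref{linear}, all levels are tempered for the standard class with $y''=(x_1,\ldots,x_m)$.

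Theorem \ref{main} therefore applies after any further low-copy species and any reactions with $\rho_k\leq-\gamma$ are added, and $Q_m$ is integration with respect to a product of geometric distributions. If we add only $2S_1\to3S_1$, then every $X^N$ explodes with positive probability in every time interval. The theorem still holds, although no moment bound for the scaled processes is available.

\subsection{Regulated transcription}
Consider Goutsias's model with the scaling and notation of \citet[Section 6.3]{KK13}. Level 1 consists of $X_4$ and $z=N^{-1}X_2$, and level 2 of $X_3$. The remaining coordinates are $X_4+X_5$, $X_4+X_5+X_6$ and $v=N^{-1}(X_1+2X_2+2X_5+4X_6)$. Take $O=\{0<2z<v\}$ and the standard class with $y''=x_3$. On level 1, $\dot z=\kappa_9(v-2z)^2-\kappa_{10}z$ and $X_4$ is a finite irreducible chain, so Lemma \ref{ode} applies. Level 2 is covered by Remark \ref{linear}. The limits given there for $\gamma=1$ and $\gamma=2$ thus follow from Theorem \ref{main}, with no estimate on the full model.

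\subsection{Exponential ergodicity is not sufficient}
Consider the binary network of low-copy species
\[
\emptyset\mathop{\rightleftharpoons}^{N^2}_{N^2}A,\qquad\emptyset\mathop{\rightleftharpoons}^{N}_{2N^2}B,\qquad B\xrightarrow{N^2}2B,\qquad A+B\xrightarrow{10N^2}2A+B,\qquad A\xrightarrow{1}A+S_{\rm p}.
\]
The balance condition of \citet[Condition 3.2]{KK13} holds with $\gamma=0$. For $L=(1+x_A)^{1/100}2^{x_B/2}$, concavity gives
\[
\frac{\bC_1L}L\leq\frac1{100}\,\frac{1-x_A}{1+x_A}+\Big(\frac1{10}+2\sqrt2-3\Big)x_B,
\]
which is at most $-1/300$ outside two states. So the frozen chain is exponentially ergodic. In equilibrium, $x_B=0$ and $x_A$ is Poisson with mean one, and the averaged model for the product is a unit Poisson process.

Nevertheless, $X_{\rm p}^N(1)\to\infty$ in probability. Measure time in units of $N^{-2}$, and divide $[0,N^2]$ into $N$ equal intervals. In each of them, whatever the past, with probability at least $cN^{-2/3}$ a molecule of $B$ arrives in the first half and lives for time $1+\frac13\log N$. While it lives, each molecule of $A$ divides at rate at least $10$ and dies at rate $1$. With conditional probability bounded below, $X_A$ then reaches $N^3$, and at least $cN$ molecules of product are made in the next time unit. The probability that this happens in none of the intervals is at most $\exp(-cN^{1/3})$.

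\subsection{The displacements cannot be omitted}
Let exactly one molecule of $S_1,\ldots,S_5$ be present, and consider the fast reactions, all with rate constant one,
\begin{gather*}
S_1\to S_1+A,\qquad S_1\to S_5,\qquad S_1+A+H\to S_2+A,\\
S_2+B\to S_2+2B',\qquad S_2\to S_3,\qquad S_3+B'\to S_3+B,\qquad S_3\to S_4,\\
S_4+A\to S_2,\qquad S_4\to S_5,\qquad S_5+S\to S_5\quad(S=A,B,B',H).
\end{gather*}
Let $o$ be the state containing only $S_5$. Each passage through $S_2,S_3,S_4$ at most doubles $x_B+x_{B'}$, and each repetition uses a molecule of $A$. Starting with $S_1$ and at least one $H$, the probability that $x_A$ grows by $x$ is at most $1/x!$. Starting with $S_1$ and no $H$, its growth is geometric and no passage occurs. From all other states, $\vartheta$ is bounded. So the undisturbed $\vartheta$ has all moments from every state.

Now start from $S_1+B$ and add one $H$ at step $x+1$. With probability at least $2^{-x}/3$, the chain enters $S_2$ with $x_A=x$. The number of conversions during a stay in $S_2$ or $S_3$ is uniform on its possible values. Hence each passage multiplies $x_B$ by at least $2(0.9)^2>1.6$ with probability at least $1/100$, and it is repeated with probability at least $1/2$ while $x_A>0$. Thus $\Pb\{\vartheta\geq1.6^x\}\geq400^{-x}/3$, and the subnetwork is not robustly recurrent. By Theorem \ref{exact}, averaging fails in some test network.

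\end{document}
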